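\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\ep{{\epsilon}}
\def\cR{{\mathcal R}}
\def\by{{\mathbf y}}

\begin{document}
\title[Tonelli levels without closed orbits]{Tonelli Hamiltonians with an energy level without closed orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every closed manifold of dimension at least four admits a Tonelli Hamiltonian of class $C^2$ with a regular energy level that contains no closed orbit. The symplectic form is the canonical one, and the Hamiltonian is smooth away from finitely many solenoids. Thus the Hamiltonian Seifert conjecture fails for fibrewise convex hypersurfaces of class $C^2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed manifold and give $T^*M$ its canonical symplectic form. A function $H:T^*M\to\R$ of class at least $C^2$ is a {\it Tonelli Hamiltonian} if it is superlinear on each fibre and its fibrewise Hessian is positive definite. We write $\Sigma_k=H^{-1}(k)$. We denote by $e$ the least $k$ for which $\Sigma_k$ projects onto $M$, and by $c_u\geq e$ the Ma\~n\'e critical value of the universal cover.

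A basic problem in the subject is to decide which levels $\Sigma_k$ carry a closed orbit. For smooth $H$ the following is known. Every level above $c_u$ has one, and so does almost every non-empty level below $c_u$, by the work of Contreras \cite{Co} (see also \cite{Ab}). Macarini and Paternain \cite{MP} deduced from this that every {\it stable} level has one. On surfaces all the levels between $e$ and $c_u$ carry closed orbits \cite{CMP,AM}. In any dimension, every regular level of a mechanical Hamiltonian does \cite{Bo,GZ}, as does every compact hypersurface of $\R^{2n}$ that is convex in all the variables \cite{Ra,We}. For recent results on magnetic flows see \cite{ABM,DMS}.

This leaves the question of whether the words ``almost'' and ``stable'' are needed: does every regular level of a Tonelli Hamiltonian contain a closed orbit? For exact magnetic flows this is one of the open problems listed in \cite{Ta}. The answer is negative if one gives up exactness of the symplectic form, as the horocycle flow shows (cf. \cite{G3}). It is also negative if one gives up convexity. Compact hypersurfaces without closed characteristics were found by Ginzburg \cite{G1,G2}, Herman \cite{He} and Kerman \cite{Ke} in dimension at least six, and by Ginzburg and G\"urel \cite{GG}, in class $C^2$, in $\R^4$. A smooth example in dimension four is announced in \cite{S4}. These constructions provide no fibrewise convexity, and to our knowledge no example with both properties has appeared. We prove:

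\medskip

\noindent{\bf Theorem.} {\it Let $M$ be a closed manifold of dimension $n\geq4$. There are a Tonelli Hamiltonian $H:T^*M\to\R$ of class $C^2$ and a regular value $k$ such that $\Sigma_k$ is a sphere and contains no closed orbit. Moreover, $H$ is $C^\infty$ outside $2n$ dyadic solenoids contained in $\Sigma_k$.}

\medskip

The level projects into a ball of $M$, so $k<e$. In particular we obtain a compact hypersurface in $\R^{2n}$ that is strictly convex in the momenta and has no closed characteristic. The theorem has three limitations. As in \cite{GG}, the Hamiltonian is only $C^2$, so its flow is $C^1$. It is not quadratic in the momenta. Finally, we say nothing about the range $(e,c_u]$.

Like the examples just mentioned, ours comes from a plug in the sense of Wilson \cite{Wi}. One half of the plug traps an orbit, and the other half, its mirror image, undoes the effect of the first on all the orbits that get through. The difficulty is that mirror symmetry changes the sign of the Hamiltonian, and so turns convex into concave. We get around this by using a mirror that does not preserve the fibres and that degenerates along the trapped set.

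The proof rests on two steps. The first, Lemma \ref{lemma:slow}, slows down the passage near a turning point by an arbitrary factor. It keeps both halves convex, and its cost in the $C^2$ norm does not depend on the factor. It is built on the radial potential of the repulsive planar oscillator, whose travel time is an even function of the energy. The second, Lemma \ref{lemma:double}, replaces the circle around which the slow orbits spiral by a circle twice as long. Each slowdown makes the next round cheaper, so the two steps can be alternated forever. The result is Proposition \ref{prop:plug}. As in the method of Anosov and Katok \cite{AK}, every finite stage has the closed orbits of the initial system, and they disappear only in the limit.

\section{Preliminary results}

We use $\omega=dp\wedge dx$ and $i_{X_h}\omega=-dh$. Fix an even smooth function $\chi:\R\to[0,1]$, supported in $(-1,1)$ and equal to $1$ on $[-1/2,1/2]$. Fix also an even smooth function $\beta$, supported in $\{1<|p|<2\}$, with $\int\beta=1$.

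We begin with one degree of freedom. Set
\[f^0(z,p)=z+p^2/2,\qquad \psi^0(z,p)=(-z-p^2,-p).\]
Then $\psi^0$ is symplectic and $f^0\circ\psi^0=-f^0$.

We describe a Hamiltonian $f$ with $f_z>0$ by writing its level $f=E$ as a graph $z=Z(E,p)$. Put $v=E-p^2/2$. {\it Derivatives} of $Z$ are taken in the variables $(v,p)$, while {\it integrals} in $p$ are taken at fixed $E$. Differentiating $Z=z$ along a fibre gives
\begin{equation}\label{eq:hess}
g:=f_p-p=-\frac{Z_p}{Z_v},\qquad f_{pp}-1=-\frac{Z_{pp}+2gZ_{pv}+g^2Z_{vv}}{Z_v}.
\end{equation}
Neither the substitution $(E,p)\mapsto(s^2E,sp)$ nor an affine change of $Z$ affects $f_{pp}$. Since $\dot p=-1/Z_v$, adding a compactly supported function $W$ to $Z$ changes the travel time along the level $E$ by $\frac{d}{dE}\int W\,dp$. Let
\[B_s=\{|E|\leq s^2/4,\ |p|\leq2s\},\qquad \chi_s=\chi(4E/s^2)\chi(p/2s).\]
The function $\chi_s$ is supported in $B_s$ and equals $1$ on $B_{s/2}$.

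\begin{Lemma}\label{lemma:straight}
Let $F$ be smooth near $0$ with $F'(0)>0$, and let $\ep>0$. For all small $s$ there is a function $W$, supported in $B_s$ and even in $p$, such that $\int W\,dp=0$ and
\[F(v)+W=F(0)+F'(0)v\quad\text{on }B_{s/2}.\]
For $\sigma\in[0,1]$, the function $Z=F(v)+\sigma W$ satisfies $Z_v>0$ and $|f_{pp}-1|<\ep$. The bound on $s$ is uniform over compact families of functions $F$.
\end{Lemma}

\begin{proof}
Let $G=F(v)-F(0)-F'(0)v$ and
\[W=-\chi_sG+s^{-1}\beta(p/s)\int\chi_sG\,dp.\]
Since $G=O(v^2)$, the functions $s^{-2}(Z(s^2E,sp)-F(0))$ converge on $B_1$ to $F'(0)v$ in $C^2$. Now use \eqref{eq:hess}.
\end{proof}

The next lemma places a small copy of $(f^0,\psi^0)$ inside itself. The point is that the copy is reduced by the {\it same} factor in $z$ and in $p$, so that it runs on the same time scale.

\begin{Lemma}\label{lemma:plane}
Given $\ep>0$, there are a contraction $A(z,p)=(z_0+\kappa z,\kappa p)$, $0<\kappa<1$, and smooth families of functions $f_\sigma$ and symplectomorphisms $\psi_\sigma$ of $\R^2$, $\sigma\geq0$, with the following properties. Let $B=\{|f^0|\leq1/4,\ |p|\leq2\}$. Then $A(B)\subset\mathrm{int}\,B$ and:
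\begin{enumerate}
\item $f_\sigma\circ\psi_\sigma=-f_\sigma$, $\partial_zf_\sigma>0$ and $|\partial_p^2f_\sigma-1|<\ep$;
\item $(f_\sigma,\psi_\sigma)=(f^0,\psi^0)$ everywhere for $\sigma$ near $0$, and outside $B$ for all $\sigma$;
\item $(f_{\sigma+1},\psi_{\sigma+1})$ equals $(f_1,\psi_1)$ outside $A(B)$, and equals $(\kappa^2f_\sigma\circ A^{-1},A\psi_\sigma A^{-1})$ on $A(B)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Suppose that $Z=v+W$ has $Z_v>0$, that $W$ is supported in $B_1$ and even in $p$, and that $S(E)=\int W\,dp$ is odd. The energy $E$ and the time $t=-\int_0^pZ_v\,dp$ are global symplectic coordinates. Let $\psi$ be the map $(t,E)\mapsto(-t,-E)$, so that $f\circ\psi=-f$. Outside $B_1$ we have $t=-p-\frac12\mathrm{sign}(p)S'(E)$. As $S'$ is even, $\psi=\psi^0$ there.

It is therefore enough to find a path of such functions $W$, starting at $0$, along which $|f_{pp}-1|<\ep$, and ending with $Z=z_0+v/\kappa$ near $B_\kappa$. Indeed, this last condition says that $(f,\psi)=(\kappa^2f^0\circ A^{-1},A\psi^0A^{-1})$ near $A(B)$. We parametrize the path by $\sigma\in[0,1]$, making it constant near the ends, and use item 3 to define the family for $\sigma\geq1$.

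For $0<\delta\leq1/20$ let
\[Y=Y_\delta(v)=-\mathrm{Re}\sqrt{-v+2i\delta},\qquad\langle v\rangle=\sqrt{v^2+4\delta^2}.\]
This is the inverse function of the potential $v=-z^2+\delta^2/z^2$, $z<0$. We have
\begin{equation}\label{eq:Y}
Y^2\leq\langle v\rangle,\qquad Y'=\frac{|Y|}{2\langle v\rangle},\qquad|Y''|\leq\frac{3Y'}{2\langle v\rangle}.
\end{equation}
A direct integration over $[-1,1]$ shows that, for non-real $\varsigma$ with $|\varsigma|<1/2$,
\[\int\chi(p/2)\sqrt{p^2/2-\varsigma}\,dp-\frac{\varsigma}{\sqrt2}\log(-\varsigma)\]
is the restriction of a function holomorphic in the whole disc. For $\varsigma=E-2i\delta$, the even part in $E$ of $\mathrm{Re}(\varsigma\log(-\varsigma))$ is the constant $\pi\delta$. Hence the even part $I_\delta(E)$ of $\int\chi_1Y_\delta\,dp$ has all its derivatives bounded uniformly in $\delta$. Put
\[a_\delta=\chi_1-I_\delta(E)\beta(p)/Y_\delta(v).\]
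On $B_1\cap\{|p|\geq1\}$ we have $v\leq-1/4$. So $a_\delta$ is bounded in $C^2$ uniformly in $\delta$. It is even in $p$, supported in $B_1$, equal to $1$ on $B_{1/2}$ and non-negative for $|p|\leq1$. Moreover, $\int a_\delta Y_\delta\,dp$ is odd.

Let $\gamma>0$ be small and $N$ large. Set $s_i=2^{-i}$, $\delta=s_N^2/20$, $c_0=\gamma$ and $c_i=\gamma(c_0+\dots+c_{i-1})$. Define
\[W=\sum_{i=0}^Nc_i\,a_{\delta/s_i^2}(E/s_i^2,p/s_i)\,Y_\delta(v).\]
Since $Y_\delta(s^2v)=sY_{\delta/s^2}(v)$, the integral $\int W\,dp$ is odd. We claim that $Z=v+\sigma W$, $0<\sigma\leq1$, satisfies $Z_v>0$ and $f_{pp}-1=O(\gamma)$, uniformly in $N$ and $\sigma$.

Near any point at most one of the factors $a$ is non-constant. Rescale the corresponding box to $B_1$ and multiply $Z$ by a positive constant. Then
\[Z=\mu v+(\nu+\gamma'a)Y,\qquad0<\gamma'\leq\gamma,\]
where either $\nu=1$ and $\mu>0$, or $\nu=0$ and $\mu=1$. Let $\Pi=\mu+(\nu+\gamma'a)Y'$. The function $Y'$ is bounded wherever $a$ is negative. Thus $\Pi\geq\frac12(\mu+\nu Y')$ for small $\gamma$. In both cases \eqref{eq:Y} gives
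\[|Y|=O(\Pi),\qquad|Y|Y'=O(\Pi^2),\qquad|\nu+\gamma'a|Y'=O(\Pi).\]
It follows that $Z_v=\Pi(1+O(\gamma))$, $g=O(\gamma|Y|/\Pi)$, $Z_{pp}=O(\gamma\Pi)$ and
\[Z_{pv}=O(|Y|+Y'),\qquad Z_{vv}=O(|Y|+Y'+\Pi/\langle v\rangle).\]
Since $Y^2/\langle v\rangle=2|Y|Y'$, each term in the numerator in \eqref{eq:hess} is $O(\gamma\Pi)$. This proves the claim. Fix $\gamma$ so that $|f_{pp}-1|<\ep$.

On $B_{s_N/2}$ we have $v+W=v+cY_\delta(v)$ with $c=\gamma(1+\gamma)^N$. After rescaling by $s_N$, this is a multiple of $\mu v+Y_{1/20}(v)$, where $\mu\in[0,1]$ for large $N$. We continue the path using Lemma \ref{lemma:straight}, with some $s\leq1/2$ independent of $N$. At its end $Z=z_0+v/\kappa$ on $B_{ss_N/2}$, where $1/\kappa\geq cY_{1/20}'(0)/s_N$. For large $N$ we have $\kappa<ss_N/2$, as required.
\end{proof}

We now add $m\geq2$ degrees of freedom $y=(q,\eta)\in T^*\R^m$. Points are written $\zeta=(z,p,y)$, with positions $x=(z,q)$ and momenta $\xi=(p,\eta)$. Let
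\[u(y)=\tfrac12(|\eta|^2-|q|^2),\qquad\iota(q,\eta)=(-\eta,q),\]
\[h^0=f^0+u,\qquad\Psi^0=\psi^0\times\iota.\]
Then $h^0\circ\Psi^0=-h^0$. Let $L=q_1\eta_2-q_2\eta_1$ and let $\cR_\theta$ be its flow. The maps $\Psi^0$ and $\cR_\theta$ commute, and they preserve the sets
\[U_r=\{|f^0|\leq r,\ |p|\leq r,\ |y|\leq r\}.\]

A {\it pair} $(h,\Psi)$ consists of a smooth function and a symplectomorphism. Its {\it mirror} is the function $h^*=-h\circ\Psi^{-1}$. The pair is {\it $\ep$-admissible} if
\[h_z>0,\qquad\|h_{\xi\xi}-I\|<\ep,\qquad\|h^*_{\xi\xi}-I\|<\ep.\]
It is {\it supported in $U_r$} if it equals $(h^0,\Psi^0)$ outside a compact subset of the interior of $U_r$.

A {\it scaling of rate $\lambda$} is a map $S(x,\xi)=c+(\rho x/\lambda,\rho\xi)$, where $\rho,\lambda>0$ and $c$ lies on the $z$-axis. It acts on pairs by $S_*h=\rho^2h\circ S^{-1}$ and $S_*\Psi=S\Psi S^{-1}$. This action leaves $h_{\xi\xi}$ unchanged, multiplies $h_{x\xi}$ by $\lambda$ and multiplies $h_{xx}$ by $\lambda^2$. Also $S_*L=\lambda L$.

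\begin{Lemma}\label{lemma:slow}
Given $\ep,r>0$, there are $C,r'>0$ with the following property. For every $\lambda\in(0,1]$ and $\alpha\in\R$ there are an $\ep$-admissible pair $(h,\Psi)$ supported in $U_r$ and a scaling $S$ of rate $\lambda$ such that:
\begin{enumerate}
\item the full Hessians of $h$ and $h^*$ have norm at most $C+2|\alpha|$;
\item $h=S_*h^0+\alpha L$ and $\Psi=S_*\Psi^0$ on $S(U_{r'})\subset U_r$.
\end{enumerate}
The factor $\rho$ of $S$ can be taken arbitrarily small.
\end{Lemma}

\begin{proof}
Take the family of Lemma \ref{lemma:plane} for $\ep/2$. Let $\tau_\sigma$ be the compactly supported function on $\R^2$ with $d\tau_\sigma=-\omega(\partial_\sigma\psi_\sigma,d\psi_\sigma\,\cdot)$. Then $\tau_{\sigma+1}$ is supported in $A(B)$, where it equals $\kappa^2\tau_\sigma\circ A^{-1}$.

Conjugate the family by $P(z,p)=(s^2z,sp)$, with $s$ small. That is, replace $f_\sigma,\psi_\sigma,\tau_\sigma,A,B$ by
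\[s^2f_\sigma\circ P^{-1},\quad P\psi_\sigma P^{-1},\quad s^3\tau_\sigma\circ P^{-1},\quad PAP^{-1},\quad P(B),\]
keeping the names. This does not change $f^0$, $\psi^0$ or $\kappa$, and items 1--3 of Lemma \ref{lemma:plane} still hold.

Let $\sigma(y)\geq0$ be a smooth function of $|y|$, with Hamiltonian flow $\varphi^t$. Write $\varpi=(z,p)$ and define
\begin{equation}\label{eq:lift}
h=f_{\sigma(y)}(\varpi)+u(y),\qquad\Psi(\varpi,y)=\bigl(\psi_{\sigma(y)}(\varpi),\ \iota\varphi^{\tau}(y)\bigr),
\end{equation}
where $\tau=\tau_{\sigma(y)}(\varpi)$. The two components of $\Psi$ pull back the symplectic forms with errors $-d\sigma\wedge d\tau$ and $-d\tau\wedge d\sigma$, so $\Psi$ is symplectic. It multiplies $q+i\eta$ by a unit complex number, and hence preserves $|y|$ and $L$. The mirror is
\[h^*(\varpi,y)=f_{\sigma(y)}(\varpi)+u(\varphi^{-\tau'}y),\qquad\tau'=\tau_{\sigma(y)}(\psi_{\sigma(y)}^{-1}\varpi).\]
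Each $p$-derivative costs a factor $s^{-1}$, while $f_\sigma-f^0$ is of order $s^2$ and $\tau'$ is of order $s^3$. Consequently, for a fixed compactly supported $\sigma(y)$, the matrices $h_{\xi\xi}$ and $h^*_{\xi\xi}$ differ by $O(s)$ from $\mathrm{diag}(\partial_p^2f_\sigma,I)$. So the pair is $\ep$-admissible for small $s$.

We make two choices of $\sigma$. The first is singular at $y=0$. It vanishes for $|y|\geq r/2$ and equals $1+\log(4|y|/r)/\log\kappa$ for $0<|y|\leq r/4$. The second, $\bar\sigma$, is smooth. It agrees with $\sigma$ for $|y|\geq\kappa r/4$, is at least $2$ for $|y|\leq\kappa r/4$, and equals $3$ near $0$. Fix $s$ so that the pair $(\bar h,\bar\Psi)$ defined by $\bar\sigma$ is $\ep$-admissible and supported in $U_r$.

Let $D(\varpi,y)=(A\varpi,\kappa y)$, let $o$ be its fixed point, and let $O=B\times\{|y|\leq r/4\}$. By item 3 of Lemma \ref{lemma:plane}:
\begin{itemize}
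\item the pair $(h,\Psi)$ defined by $\sigma$ extends smoothly to the complement of $o$, and equals $(\bar h,\bar\Psi)$ outside $D(O)$;
\item $h\circ D=\kappa^2h$ and $\Psi D=D\Psi$ on $O\setminus\{o\}$;
\item $(\bar h,\bar\Psi)=D^3_*(h^0,\Psi^0)$ on $D^3(U_{r'})$, for some $r'>0$.
\end{itemize}
By self-similarity, $(h,\Psi)$ is $\ep$-admissible away from $o$, and $h,h^*$ have bounded Hessians. Let $C-1$ bound the Hessians of $h,h^*,\bar h,\bar h^*$. We have not yet used $\lambda$ or $\alpha$.

Move the origin to $o$ and put $b(\zeta)=1-\chi(\nu\log|\zeta|/4)$ for $|\zeta|\leq1$ and $b=0$ elsewhere, with $\nu>0$ small. Thus $b=1$ near $o$, and the support of $b$ shrinks to $o$ as $\nu\to0$. Let $\Phi$ be the time-one map of $\frac12(\log\lambda)\,b\,x\cdot\xi$. Consider the pair
\begin{equation}\label{eq:slow}
\bigl((\lambda^bh+\alpha bL)\circ\Phi,\ \Phi^{-1}\Psi\Phi\bigr).
\end{equation}
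Its mirror is $(\lambda^{b'}h^*-\alpha b'L)\circ\Phi$, where $b'=b\circ\Psi^{-1}$.

We claim that for small $\nu$ this pair is $\ep$-admissible away from $o$ and satisfies item 1. Otherwise there are $\nu_i\to0$ and points $\zeta_i\to o$ at which one of the inequalities fails. Powers of $D^{-1}$ bring the $\zeta_i$ into a fixed compact shell around $o$, without changing Hessians or the sign of the $z$-derivative. Along a subsequence, the rescaled functions $b$ and $b'$ converge in $C^\infty_{loc}$ to the same constant $b_0\in[0,1]$. The rescaled Hamiltonian and its mirror then converge to
\[S^0_*h+\alpha b_0L\quad\text{and}\quad S^0_*h^*-\alpha b_0L,\]
where $S^0(x,\xi)=(\lambda^{-b_0/2}x,\lambda^{b_0/2}\xi)$, and $h,h^*$ are extended by self-similarity. The scaling $S^0$ has rate at most $1$, and $L$ is linear in $\xi$ and independent of $z$. So these limits satisfy all the inequalities strictly, a contradiction.

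Near $o$, the pair \eqref{eq:slow} is $(S^1_*h+\alpha L,S^1_*\Psi)$, where $S^1(x,\xi)=(\lambda^{-1/2}x,\lambda^{1/2}\xi)$. In this expression replace $(h,\Psi)$ by $D^i_*(\bar h,\bar\Psi)$ on $D^i(O)$, with $i$ large. This removes the singularity and proves the lemma with $S=S^1D^{i+3}$.
\end{proof}

\begin{Lemma}\label{lemma:double}
Given $\ep,r>0$, there are an $\ep$-admissible pair $(h,\Psi)$ supported in $U_r$, a point $\zeta_0$ with $z=p=0$, and $r'>0$ such that:
\begin{enumerate}
\item $h\circ\cR_\pi=h$ and $\Psi\cR_\pi=\cR_\pi\Psi$;
\item $\zeta_0+U_{r'}$ lies in $U_r$ and is disjoint from its image under $\cR_\pi$;
\item $h(\zeta)=h^0(\zeta-\zeta_0)$ and $\Psi=\Psi^0$ on $\zeta_0+U_{r'}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Use the coordinates $t=-p$, $E=f^0$. In them $h^0=E+u(y)$ and $\Psi^0=(-t,-E,\iota y)$. Let $y_0=(e_1,e_1)$, where $e_1$ is the first basis vector of $\R^m$, and let $y(t)$ be the orbit of $u$ with $y(0)=y_0$.

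Let $l(t,y)$ be affine in $y$, with $l(0,\cdot)=0$, and such that its time-one map translates $y$ by $y(t)-y_0$. In the frame moving with $y(t)$, the vector $y-y_0$ obeys the linear equations of $u$. So this map pulls back $h^0$ to $E+u(y-y_0)$ plus a function of $t$. Adding a suitable function of $t$ to $l$, we make the latter vanish.

Take a bump function $\vartheta(q)$, equal to $1$ near $e_1$ and supported in $\{q_1>0\}$. Put
\[G=\chi(t/t_0)\,\chi(E/r)\,\chi(|\eta|/b)\,\bigl(\vartheta l+(\vartheta l)\circ\cR_\pi\bigr),\]
and let $\Gamma_+$ be the time-one map of $s^2G(t,E,y/s)$. Then
\[h^0\circ\Gamma_+=E+s^2K_s(t,E,y/s).\]
As $s\to0$, the functions $K_s$ converge in $C^\infty$ to
\[K_0=u\circ\phi^1-\int_0^1G_t\circ\phi^{a}\,da,\]
where $\phi^a$ is the flow of $G(t,E,\cdot)$. Uniformly in $t_0$, the function $G_t$ is bounded in $C^\infty_y$ for fixed $b$, and $\partial_\eta^2G_t=O(1/b)$. For fixed $b$ we also have $G=O(t_0)$ in $C^\infty_y$. Choose $b$ large, then $t_0$ small, then $s$ small. The function $h=h^0\circ\Gamma_+$ then satisfies $h_z>0$ and $\|h_{\xi\xi}-I\|<\ep$. It equals $h^0(\zeta-\zeta_0)$ near $\zeta_0=(0,0,sy_0)$.

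Construct $\Gamma_-$ in the same way, and with the same constants, from the point $\iota y_0=(-e_1,e_1)$. Put $\Psi=\Gamma_-^{-1}\Psi^0\Gamma_+$. Then $h^*=h^0\circ\Gamma_-$, so the pair is $\ep$-admissible. The orbit of $u$ through $\iota y_0$ is $\iota y(-t)$. Hence near $\zeta_0$ the two translations cancel, and $\Psi$ sends $(t,y)$ to $(-t,\iota y)$. The relation $h^*\circ\Psi=-h$ then shows that it sends $E$ to $-E$.
\end{proof}

Let $\T=\R/2\pi\mathbb Z$. We regard the orbits of a time-periodic Hamiltonian $h(\theta,\zeta)$ as curves in $\T\times\R^{2m+2}$. Let $\Theta^0(\theta,\zeta)=(-\theta,\Psi^0\zeta)$. Two smooth time-periodic Hamiltonians $h^+,h^-$ are {\it matched in $U_r$} if:
\begin{itemize}
\item both equal $h^0$ outside $\T\times U_r$, and $h^+_z>0$;
\item some diffeomorphism $\Theta$, equal to $\Theta^0$ outside $\T\times U_r$, takes the orbits of $h^+$ to the orbits of $h^-$ and reverses their direction.
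\end{itemize}

In this situation $p$ decreases at a definite rate along the orbits of $h^+$. So every orbit of $h^+$, and hence every orbit of $h^-$, agrees with an orbit of $h^0$ in the far past and with another one in the far future. We label the orbits of $h^0$ by their intersection with $\{p=0\}$. Let $P^\pm$ send the past label of an orbit of $h^\pm$ to its future label. The existence of $\Theta$ gives
\begin{equation}\label{eq:match}
P^-\circ\Theta^0\circ P^+=\Theta^0\quad\text{on }\{p=0\}.
\end{equation}

\begin{Proposition}\label{prop:plug}
Given $\ep,r>0$, there are Hamiltonians $h_j^\pm$, $j\geq0$, matched in $U_r$, and nested compact solid tori $T_j^\pm\subset\T\times U_r$, such that:
\begin{enumerate}
\item $h_0^\pm=h^0$, $h_{j+1}^\pm=h_j^\pm$ outside $T_j^\pm$, and $\|\partial_\xi^2h_j^\pm-I\|<\ep$;
\item $h_j^\pm$ converges in $C^2$ to a function $h_\infty^\pm$;
\item $\Lambda^\pm=\bigcap_jT_j^\pm$ is a dyadic solenoid, is invariant under the flow of $h_\infty^\pm$, and contains no closed orbit.
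\end{enumerate}
\end{Proposition}

\begin{proof}
We may assume that $r\leq1$. Let $\ep_j=2^{-j-3}\ep$ and $r_0=r$. Given $r_j$, apply Lemma \ref{lemma:slow} to $(\ep_j,r_j)$ to get $r_j'$ and a constant $C$. Then apply Lemma \ref{lemma:double} to $(\ep_j,r_j')$ to get a pair $(g_j,\Psi_j)$, a point $\zeta_j$ and a radius $r_{j+1}$. Let $C_j-1$ bound $C$ and the Hessians of $g_j$ and $g_j^*$.

All these data are fixed {\it before} any rate is chosen. We now choose a decreasing sequence $\lambda_j$ with $\lambda_0=1$ and $\lambda_jC_j\leq2^{-j}$ for $j\geq1$. Let $\ell_j=2^{j+1}\pi$ and $\alpha_j=\sum_{i<j}\pi/\ell_i$.

At stage $j$ we will have a linear scaling $S_j$ of rate $\lambda_j$ and factor $\rho_j\leq1$, and embeddings
\[(\R/\ell_j\mathbb Z)\times S_j(U_{r_j})\to\T\times\R^{2m+2},\qquad(\theta,\zeta)\mapsto(\theta,\ c_j^\pm(\theta)+\cR_{\pm\alpha_j\theta}\zeta),\]
with images $T_j^\pm$. The curves $c_j^\pm$ lie in $\{p=0\}$. In these coordinates the flows of $h_j^\pm$ are both generated by $S_{j*}h^0$, and the matching diffeomorphism is $(\theta,\zeta)\mapsto(-\theta,(S_{j*}\Psi^0)\zeta)$. We start with $S_0=\mathrm{id}$ and $c_0^\pm=0$.

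For the inductive step we work in these coordinates, and write $a=\pi/\ell_j$. Take the pair of Lemma \ref{lemma:slow} with $\lambda=\lambda_{j+1}/\lambda_j$ and $\alpha=a/\lambda_j$, and push it forward by $S_j$. Use its Hamiltonian in $T_j^+$, its mirror in $T_j^-$, and its symplectomorphism in the matching. Let $S'=S_jS$, a scaling of rate $\lambda_{j+1}$. On $S'(U_{r_j'})$ the two Hamiltonians are now $S'_*h^0\pm aL$. There we replace them by
\[(S'_*g_j)\circ\cR_{-a\theta}+aL\qquad\text{and}\qquad(S'_*g_j^*)\circ\cR_{a\theta}-aL,\]
and we replace the matching by
\[(\theta,\cR_{a\theta}\zeta)\mapsto\bigl(-\theta,\ \cR_{a\theta}(S'_*\Psi_j)\zeta\bigr).\]
These formulas are $\ell_j$-periodic, because $a\ell_j=\pi$ and the pair $(g_j,\Psi_j)$ is $\cR_\pi$-invariant. In the rotating frames $\cR_{\pm a\theta}$ the two flows are generated by $S'_*g_j$ and by its mirror. So the resulting Hamiltonians $h_{j+1}^\pm$ are matched.

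Let $S_{j+1}$ be the linear part of $S'$. Put $\zeta_j^+=\zeta_j$, $\zeta_j^-=\Psi^0\zeta_j$ and
\[c_{j+1}^\pm(\theta)=c_j^\pm(\theta)+\cR_{\pm\alpha_{j+1}\theta}S'(\zeta_j^\pm).\]
By items 2 and 3 of Lemma \ref{lemma:double}, these data satisfy the inductive hypothesis, and $T_{j+1}^\pm$ winds twice around $T_j^\pm$. Taking the factor of $S$ small, we ensure that $S_{j+1}(U_{r_{j+1}})$ has diameter at most $2^{-j-1}$. It follows that the first two derivatives of the curves $c_j^\pm$, and hence those of the embeddings and their inverses, are bounded uniformly in $j$.

The difference $h_{j+1}^\pm-h_j^\pm$ is a sum of two compactly supported terms. Each is autonomous in its own moving frame. Its $\xi\xi$-Hessian is less than $\ep_j$, and the other blocks of its Hessian are at most
\[\lambda_j(C_j+2\alpha)\leq2^{-j}+2\pi/\ell_j\qquad(j\geq1).\]
These bounds are summable, which proves items 1 and 2.

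The description of the $T_j^\pm$ shows that $\Lambda^\pm$ is a dyadic solenoid. The curve $c_j^\pm$ solves the equations of $h_j^\pm$ up to an error $\lambda_j\rho_j$, which tends to $0$. Every point of $\Lambda^\pm$ is a limit of points on these curves. By Gronwall's inequality, its orbit under the $C^1$ vector field of $h_\infty^\pm$ is a locally uniform limit of the curves, so it stays in $\Lambda^\pm$. A closed orbit in $\Lambda^\pm$ would have a period divisible by every $\ell_j$, which is impossible.
\end{proof}

\section{Proof of the theorem}

Let $m=n-2$. We will insert the two halves of the plug at the two turning points of each closed orbit of an irrational ellipsoid. The next lemma prepares the transversal dynamics. Let $\by=(\mathbf x,\mathbf p)\in T^*\R^{n-1}$ and $Q=\frac12\sum b_l(x_l^2+p_l^2)$. Put $t_+=0$ and $t_-=\pi$.

\begin{Lemma}\label{lemma:trans}
If all the $b_l$ are close enough to $1$, there is a $2\pi$-periodic Hamiltonian $K(t,\by)$, equal to $Q$ for large $\by$, such that:
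\begin{enumerate}
\item $K$ and $Q$ have the same time-$2\pi$ map.
\item For some $t_0<1/2$ and all $|t-t_\pm|<1/2$ we have $K=Q+\chi((t-t_\pm)/t_0)(G_\pm-Q)$. Here the fibrewise Hessian of $G_\pm$ is non-negative, and $dG_\pm$ does not vanish on any non-zero vector in its kernel. For all other $t$, the fibrewise Hessian of $K$ is positive definite.
\item There are two canonical charts $(\theta,w,y)\in T^*\T\times T^*\R^m$, defined near the circle $\{w=0,\ y=0\}$, which preserve the fibres and are affine on them. In them $G_\pm=w+u(y)$, and the flow of $K$ from $t_+$ to $t_-$ is $(\theta,w,y)\mapsto(-\theta,-w,\iota y)$. The point $\by=0$ is the origin of the first chart.
\end{enumerate}
\end{Lemma}

\begin{proof}
Embed a solid torus with coordinates $(\theta,q)$ in $\R^{n-1}$, sending $(0,0)$ to $0$. Let $(w,\eta)$ be the conjugate momenta. For small $\mu>0$ set
\[G_\pm^0=\pm(w-\eta\cdot q)+\mu|\eta|^2/2.\]
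In the canonical coordinates
\[\bigl(\pm\theta,\ \pm w,\ q/\sqrt\mu,\ \sqrt\mu\,\eta\mp q/\sqrt\mu\bigr)\]
these functions become $w+u$. From the first set of coordinates to the second, the shear $\varsigma:q\mapsto q-\mu\eta$ reads $(\theta,w,y)\mapsto(-\theta,-w,\iota y)$.

We extend $G_\pm^0$ from a neighbourhood of the circle as follows. Write $Q=Q_1(\mathbf p)+Q_2(\mathbf x)$. Let $\varphi$ be a smooth convex function that vanishes exactly on $(-\infty,1]$ and equals $s-2$ for $s\geq3$. For large $b$ and small $\mu$ consider
\[\varphi(Q_1)+2+Q_2+\chi(|\mathbf p|/b)(G_\pm^0-2-Q_2).\]
This function equals $G_\pm^0$ for small $\mathbf p$ and $Q$ for large $\mathbf p$. Its fibrewise Hessian is non-negative, and is degenerate only where $Q_1\leq1$. There the kernel is spanned by $\partial_w$, and the $w$-derivative is $\pm1$. Interpolating with $Q$ by a cut-off in $\mathbf x$, we get functions $\hat G_\pm$ on $T^*\R^{n-1}$. Put $G_+=\hat G_+$ and $G_-(\by)=\hat G_-(-\by)$, and compose the second chart with $\by\mapsto-\by$.

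Define $K^0$ by the formula in item 2 near $t_\pm$, and by $K^0=Q$ elsewhere. Its flow over each half period agrees with that of $Q$ outside a fixed ball, and is $O(t_0)$-close to it in $C^\infty$. The time-$\pi$ map of $Q$ is close to $-\mathrm{id}$, and $\varsigma$ is close to the identity.

Recall that a symplectomorphism supported in a fixed ball and $C^\infty$-close to the identity is generated by a $C^\infty$-small, compactly supported Hamiltonian. So a small perturbation of $K^0$ at times $t\in[1,2]$ makes the flow from $0$ to $\pi$ equal to $-\varsigma$ near the circle. A second one at times $t\in[4,5]$ restores the time-$2\pi$ map. Neither destroys convexity if $|b_l-1|$, $\mu$ and $t_0$ are small.
\end{proof}

\noindent{\it Proof of the theorem.} We first work in $T^*\R^n$.

Apply Lemma \ref{lemma:straight} to the harmonic oscillator $(x^2+p^2)/2$ at its turning points $(\pm1,0)$. We get a function $J(x,p)$ that is even in each variable, has $J_{pp}>0$, and equals $\pm x-1/2+p^2/2$ near $(\pm1,0)$. Travel times are unchanged, so all its non-constant orbits have period $2\pi$. Let $t$ be the conjugate angle, with $t=0$ on the positive $x$-axis. By symmetry $t=\pi$ on the negative $x$-axis.

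Choose rationally independent $a_1,\dots,a_n$ close to $1$. The level $1/2$ of $\sum a_iJ(x_i,p_i)$ is symplectically an irrational ellipsoid, and has exactly $n$ closed orbits. Near the $i$-th one the Hamiltonian is $a_i(J(x_i,p_i)+Q(\by))$, where $\by$ collects the other coordinates and $b_l=a_l/a_i$. Take $K$ from Lemma \ref{lemma:trans} and add the term
\[a_i\,\chi(4J-2)\,s^2(K-Q)(t,\by/s).\]
For small $s$ these $n$ terms have disjoint supports. Call the result $H_0$, and let $\Sigma^0=H_0^{-1}(1/2)$.

Near the $i$-th orbit, $\Sigma^0$ is the graph $J=1/(2a_i)-s^2K(t,\by/s)$. Its characteristics are the rescaled orbits of $K$. By item 1 of Lemma \ref{lemma:trans}, $\Sigma^0$ still has exactly $n$ closed orbits.

We check that $\exp H_0$ has positive definite fibrewise Hessian for small $s$. Where $K$ is strictly convex this is true of $H_0$ itself, since the mixed terms are $O(s)$. Near $t_\pm$ the added term has the form $a_i\vartheta(x_i,p_i)s^2(G_\pm-Q)(\by/s)$ with $0\leq\vartheta\leq1$. As $1-\vartheta$ is smooth and non-negative, $|d\vartheta|^2=O(1-\vartheta)$. The mixed terms are $O(s|d\vartheta|)$. Hence, for some $c>0$, the fibrewise Hessian of $H_0/a_i$ is bounded below by
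\[c\,dp_i^2+\tfrac12(1-\vartheta)Q_{\mathbf{pp}}+\vartheta\,(G_\pm)_{\mathbf{pp}}.\]
By item 2 of Lemma \ref{lemma:trans}, this form is non-negative and $dH_0$ does not vanish on the non-zero vectors in its kernel. The claim follows. (Convexifying with an exponential is also used in \cite{MP}.) From now on $s$ is fixed.

Near the turning point $t=t_\pm$ put $p=\pm p_i$ and $z=\pm x_i-1/2-1/(2a_i)$. Use the charts of Lemma \ref{lemma:trans} for $\by/s$, with $w$ multiplied by $s^2$ and $y$ by $s$. We obtain two canonical charts $(\theta,w,\zeta)$ near $\{w=0,\ \zeta=0\}$, affine on the fibres, in which
\[H_0=1/2+a_i\bigl(w+h^0(\zeta)\bigr).\]
In each chart $\Sigma^0$ is parametrized by $(\theta,\zeta)$, and its characteristics are the orbits of $h^0$. By item 3 of Lemma \ref{lemma:trans}, the flow from the section $\{p=0\}$ of the first chart to that of the second is $\Theta^0$.

Take the Hamiltonians of Proposition \ref{prop:plug}, with $\ep$ and $r$ small. Let $E_j$ be the set of past labels of the orbits of $h_j^+$ that meet $T_j^+$. These sets are compact and non-empty. They are nested, because $T_{j+1}^+\subset T_j^+$ and $h_{j+1}^+=h_j^+$ outside $T_j^+$. Choose a label $(\theta_*,\zeta_*)$ in their intersection. Translating $\theta$ in opposite directions in the two charts, we may assume that $\theta_*=0$. Also $\zeta_*=O(r)$.

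The $i$-th closed orbit of $\Sigma^0$ has label $(0,0)$. We perturb $K$ once more at times $t\in[4,5]$, so as to conjugate its time-$2\pi$ map by a small compactly supported symplectomorphism. In this way we arrange that the closed orbit has label $(0,\zeta_*)$. The perturbation tends to $0$ in $C^\infty$ with $r$, so it affects none of the properties above. We keep the names $H_0$ and $\Sigma^0$.

For $0\leq j\leq\infty$, let $H_j$ be obtained from $H_0$ by adding, in each of the $2n$ charts, the term
\[a_i\,\chi(w/w_0)\,(h_j^\pm-h^0)(\theta,\zeta).\]
Here $w_0>0$ is a small constant, chosen before $\ep$ and $r$. The added terms are $O(\ep)$ in the fibrewise $C^2$ norm, so $\exp H_j$ has positive definite fibrewise Hessian. For small $r$ the level $\Sigma^j=H_j^{-1}(1/2)$ is given in the charts by $w=-h_j^\pm$. So it is regular and diffeomorphic to a sphere, and its characteristics in the charts are the orbits of $h_j^\pm$. The functions $H_j$ converge to $H_\infty$ in $C^2$.

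Let $j$ be finite. No orbit of $\Sigma^j$ is trapped in a chart. By \eqref{eq:match}, an orbit that arrives at the first chart leaves the second one exactly as it does in $\Sigma^0$. Therefore $\Sigma^j$ has exactly $n$ closed orbits. By the choice of the labels, each of them meets a copy of $T_j^+$.

Suppose now that $\Sigma^\infty$ has a closed orbit. By item 3 of Proposition \ref{prop:plug} it avoids the $2n$ copies of $\Lambda^\pm$. Being compact, it avoids all the copies of $T_j^\pm$ for some finite $j$. It is then a closed orbit of $\Sigma^j$ that meets no copy of $T_j^+$. This is a contradiction.

To pass to $M$, identify $\R^n$ with a chart and fix a Riemannian metric. Let $\varphi:M\to[0,1]$ be supported in the chart and equal to $1$ near the projection of $\{H_\infty\leq1/2\}$. Then
\begin{equation}\label{eq:M}
H=\varphi\exp H_\infty+(1-\varphi)(2+|p|^2)
\end{equation}
is a Tonelli Hamiltonian of class $C^2$. Its level $k=\exp(1/2)$ is regular and equals $\Sigma^\infty$.

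Finally, let $\Lambda\subset\Sigma_k$ be the union of the $2n$ solenoids. The function $H$ is smooth in a neighbourhood of $\Sigma_k\setminus\Lambda$. By the relative approximation theorem \cite[Chapter 2]{Hi}, we can approximate it on $T^*M\setminus\Lambda$, in the strong $C^2$ topology, by a smooth function that agrees with it near $\Sigma_k\setminus\Lambda$. If the approximation is fine enough, it extends to a Tonelli Hamiltonian of class $C^2$ with the same regular level $\Sigma_k$. \qed

\subsection{An application to smooth Hamiltonians}
Replace $H_\infty$ by $H_j$ in \eqref{eq:M}. We obtain {\it smooth} Tonelli Hamiltonians that agree outside a compact set and converge in $C^2$. For each of them, and for the limit, $k$ is a regular value. Each has exactly $n$ closed orbits of energy $k$. The shortest period of these orbits tends to infinity with $j$, since otherwise a subsequence of orbits would converge to a closed orbit in $\Sigma^\infty$.

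Thus, even for smooth Tonelli Hamiltonians, the shortest period on a regular level cannot be bounded in terms of the $C^2$ norm, the modulus of continuity of the Hessian, the convexity constant and a lower bound for $|dH|$ on the level. We do not know whether a smooth Tonelli Hamiltonian can have a regular level without closed orbits. If it cannot, no proof can proceed through estimates of this kind.

\end{document}
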